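\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\BX}{\mathbb{X}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{On Gibbs uniqueness in the subcritical regime:\\ a proof without disagreement coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of Betsch and Last, a non-negative pair potential admits exactly one Gibbs distribution whenever the corresponding random connection model has only finite clusters. We give a short proof of this theorem in its full generality. The generating functionals of two Gibbs processes are compared by an induction on the cluster size, with the Harris--FKG inequality for Poisson processes providing the induction step.
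\end{abstract}

\section{Introduction}

Consider a complete separable metric space $\BX$, a Borel measure $\lambda$ on $\BX$ that is finite on bounded sets, and a measurable symmetric function $v\colon\BX\times\BX\to[0,\infty]$, the \emph{pair potential}. Put $\varphi:=1-e^{-v}$. For a locally finite counting measure $\mu$ on $\BX$ define
\[
\kappa_\mu(x):=\prod_{y\in\mu}\big(1-\varphi(x,y)\big)=\exp\Big(-\int v(x,y)\dd\mu(y)\Big),\qquad x\in\BX.
\]
Here and below, points are repeated according to their multiplicity. A point process $\eta$ on $\BX$ is a \emph{Gibbs process} if it satisfies the GNZ equation \cite{NZ}
\begin{equation}\label{GNZ}
\BE\int f(x,\eta)\dd\eta(x)=\BE\int f(x,\eta+\delta_x)\,\kappa_\eta(x)\dd\lambda(x)
\end{equation}
for all measurable $f\ge0$. The distributions of these processes form the set $\mathcal G(v,\lambda)$.

The \emph{random connection model} (RCM) on a counting measure $\mu$ is the random graph with one vertex for each point of $\mu$, in which vertices located at $x$ and $y$ are joined with probability $\varphi(x,y)$, independently over all pairs. Take a Poisson process $\Phi$ with intensity measure $\lambda$, and let $C_x$ be the cluster (connected component) of the added vertex in the RCM on $\Phi+\delta_x$. The pair $(v,\lambda)$ is \emph{subcritical} if
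\begin{equation}\label{sub}
\BP(|C_x|=\infty)=0\qquad\text{for $\lambda$-a.e.\ }x\in\BX.
\end{equation}
Our subject is the following result, Theorem 1.1 of \cite{BL}, which settled a question raised in \cite{Jansen}.

\begin{theorem}[Betsch and Last]\label{main}
If $(v,\lambda)$ is subcritical, then $\mathcal G(v,\lambda)$ has exactly one element.
\end{theorem}

The proof in \cite{BL} rests on disagreement percolation. This method originates in \cite{vdB,vdBM} and was carried over to the continuum in \cite{HT,HTH,LO}. Betsch and Last first reduce to a diffuse $\lambda$ and approximate $v$ by hard core potentials on a marked space. They then apply the disagreement coupling of \cite{LO} and remove the approximation through several limit arguments. More recently, Hirsch, Otto and Svane \cite{HOS} constructed a disagreement coupling that acts on the RCM directly, for diffuse $\lambda$. This avoids the approximation, but the coupling still has to be built. Other uniqueness criteria come from tree recursions \cite{MP} and spectral gaps \cite{GJMPPS}. They give larger uniqueness regions in important examples, but they need further assumptions and do not contain Theorem~\ref{main}.

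The proof below uses no coupling of Gibbs processes and no approximation, and atoms of $\lambda$ need no separate treatment. Its starting point is that the generating functional of a Gibbs process (Lemma~\ref{lgibbs}) and the exploration of RCM clusters (Lemma~\ref{lrcm}) obey recursions driven by the same Poisson process. The Gibbs recursion carries an additional weight. This weight is decreasing, so the Harris--FKG inequality separates it from the percolation probability (Proposition~\ref{pkey}). Apart from \eqref{GNZ}, only textbook properties of the Poisson process are needed.

Several ingredients have precedents. Lemma~\ref{lgibbs} is a version of the classical equilibrium equations \cite{Ruelle,NZ}. Absorbing points into a modified activity function is central to the recursions of Michelen and Perkins \cite{MP}. Exchanging the roles of two Gibbs processes echoes van den Berg's argument with two independent copies \cite{vdB}, and our use of Harris--FKG takes the place of Poisson domination \cite{GK}. An induction that conditions on the neighbours of a set and then applies a correlation inequality was used for bond percolation by van den Berg and Kahn \cite{vdBK}. We are not aware of an earlier appearance of Proposition~\ref{pkey}.

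\section{Preliminaries}

We write $\bN$ for the space of counting measures on $\BX$ that are finite on bounded sets, with its usual $\sigma$-field, and $\cU$ for the set of measurable functions $\BX\to[0,1]$. For $\bx=(x_1,\dots,x_m)$ we put $\delta_\bx:=\delta_{x_1}+\dots+\delta_{x_m}$.

\subsection{Poisson processes}

Let $\xi$ be a Poisson process with $\sigma$-finite intensity measure $\rho$. We use the marking theorem \cite[Chapter 5]{LP} and the Mecke equation \cite[Theorem 4.1]{LP}, which is \eqref{GNZ} with $(\eta,\lambda,\kappa)$ replaced by $(\xi,\rho,1)$. If $c:=\rho(\BX)<\infty$, then for measurable $f\ge0$
\begin{equation}\label{series}
e^{c}\,\BE f(\xi)=\sum_{m=0}^\infty\frac1{m!}\int f(\delta_\bx)\dd\rho^m(\bx),
\end{equation}
where the term $m=0$ is $f(0)$. Call $f$ \emph{decreasing} if $f(\mu+\delta_x)\le f(\mu)$ for all $\mu$ and $x$. The \emph{Harris--FKG inequality} \cite[Theorem 20.4]{LP} states that bounded, measurable, decreasing functions $f,g$ satisfy
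\begin{equation}\label{FKG}
\BE[f(\xi)g(\xi)]\ge\BE[f(\xi)]\,\BE[g(\xi)].
\end{equation}
We need it only for finite $\rho$, and hence only for functions of finite counting measures.

\subsection{Gibbs processes}

The \emph{generating functional} of a point process $\eta$ is
\[
G(u):=\BE\prod_{x\in\eta}u(x),\qquad u\in\cU.
\]
It is increasing in $u$, and $G(1)=1$. The \emph{Boltzmann weight} of a finite counting measure is
\[
W(\delta_\bx):=\prod_{i<j}\big(1-\varphi(x_i,x_j)\big)\in[0,1].
\]
It satisfies $W(\mu+\delta_x)=W(\mu)\kappa_\mu(x)$, so $W$ is decreasing.

Let $\eta$ be a Gibbs process. Since $\kappa\le1$, its intensity measure is at most $\lambda$. Integration against the factorial measure $\eta^{(m)}$ means summation over ordered $m$-tuples of points of $\eta$ with distinct indices. For measurable $f\ge0$ we have the standard iterated form of \eqref{GNZ},
\begin{equation}\label{GNZm}
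\BE\int f(\bx,\eta-\delta_\bx)\dd\eta^{(m)}(\bx)
=\int W(\delta_\bx)\,\BE\Big[f(\bx,\eta)\prod_{i=1}^m\kappa_\eta(x_i)\Big]\dd\lambda^m(\bx).
\end{equation}
Indeed, the case $m=1$ is \eqref{GNZ}. To pass from $m$ to $m+1$, apply \eqref{GNZm} to the first $m$ points and \eqref{GNZ} to the last point $y$, and use $\kappa_{\eta+\delta_y}(x_i)=\kappa_\eta(x_i)(1-\varphi(x_i,y))$.

\subsection{The random connection model}\label{srcm}

Let $u,w\in\cU$ with $w\le u$. The \emph{$(u,w)$-model} is the RCM on a Poisson process with intensity measure $u\lambda$, in which each vertex $x$ is declared a \emph{seed} with probability $1-w(x)/u(x)$. These decisions are independent of each other and of the edges. By the marking theorem, the seeds and the remaining vertices form independent Poisson processes with intensity measures $(u-w)\lambda$ and $w\lambda$. Let $N(u,w)$ be the total number of vertices in clusters that contain a seed, and put
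\[
q_n(u,w):=\BP\big(N(u,w)\le n\big),\qquad n\in\N_0.
\]
We may attach independent uniform marks $U\in[0,1]$ to the vertices and call $x$ a seed if $Uu(x)>w(x)$. Increasing $w$ then removes seeds and leaves the graph unchanged. Hence
\begin{equation}\label{mono}
q_n(u,w)\text{ is increasing in }w.
\end{equation}
The same construction shows that $\mu\mapsto q_n(w,w\kappa_\mu)$ is measurable.

\begin{remark}
If $\lambda$ has atoms, several vertices may share a location. The formal definition in \cite{BL} regards such vertices as connected. This can only enlarge clusters, so the hypothesis of \cite{BL} implies \eqref{sub}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sproof}

The degree of the added vertex in the RCM on $\Phi+\delta_x$ is Poisson distributed with mean $\int\varphi(x,y)\dd\lambda(y)$. Thus \eqref{sub} implies
\begin{equation}\label{int}
\int\varphi(x,y)\dd\lambda(y)<\infty\qquad\text{for $\lambda$-a.e.\ }x\in\BX.
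\end{equation}
Under \eqref{int} a Gibbs process exists by \cite[Theorem B.1]{Jansen}, which is also the source of existence in \cite{BL}. For completeness, Appendix~\ref{sexist} contains a proof. We turn to uniqueness, beginning with the two recursions. Subcriticality is not assumed until the last step.

\begin{lemma}\label{lgibbs}
Let $G$ be the generating functional of a Gibbs process $\eta$. Let $w\le u$ in $\cU$ satisfy $c:=\int(u-w)\dd\lambda<\infty$, and let $\xi$ be a Poisson process with intensity measure $(u-w)\lambda$. Then
\[
G(u)=e^{c}\,\BE\big[W(\xi)\,G(w\kappa_\xi)\big].
\]
\end{lemma}

\begin{proof}
Enumerate the points of $\eta$ as $(X_i)$. The sum $\sum_i(u-w)(X_i)$ has mean at most $c$, so it is almost surely finite. Whenever it is finite,
\[
\prod_i u(X_i)=\sum_{I\text{ finite}}\ \prod_{i\in I}(u-w)(X_i)\prod_{i\notin I}w(X_i).
\]
To see this, fix the $X_i$ and take independent uniform variables $U_i\in[0,1]$. The left side is the probability that $U_i\le u(X_i)$ for all $i$. The right side splits this event according to the set $I=\{i:w(X_i)<U_i\le u(X_i)\}$, which is almost surely finite by the Borel--Cantelli lemma.

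Now take expectations and apply \eqref{GNZm} to the terms with $|I|=m$. The symmetry of $\varphi$ gives $\prod_{i=1}^m\kappa_\eta(x_i)=\prod_{y\in\eta}\kappa_{\delta_\bx}(y)$, and so
\[
G(u)=\sum_{m=0}^\infty\frac1{m!}\int W(\delta_\bx)\,G(w\kappa_{\delta_\bx})\prod_{i=1}^m(u-w)(x_i)\dd\lambda^m(\bx).
\]
By \eqref{series} this is the assertion.
\end{proof}

\begin{lemma}\label{lrcm}
Let $u,w,\xi$ be as in Lemma \ref{lgibbs}. Then
\[
q_{n+1}(u,w)\le\BE\big[q_n(w,w\kappa_\xi)\big],\qquad n\in\N_0.
\]
\end{lemma}

\begin{proof}
Realize $\xi$ as the seeds of the $(u,w)$-model and condition on it. Delete the seeds, and declare their remaining neighbours to be the new seeds. The remaining vertices form a Poisson process with intensity measure $w\lambda$. Such a vertex $y$ is a new seed with probability $1-\kappa_\xi(y)$, independently of the other vertices and of the remaining edges. Given $\xi$, we have therefore obtained the $(w,w\kappa_\xi)$-model.

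Let $N'$ count the vertices of the new graph that lie in a cluster with a new seed. Then $N(u,w)=\xi(\BX)+N'$, and $N'=0$ if $\xi(\BX)=0$. Hence $N(u,w)\le n+1$ implies $N'\le n$.
\end{proof}

The next inequality is the core of the proof.

\begin{proposition}\label{pkey}
Let $G$ and $G'$ be the generating functionals of any two Gibbs processes with pair potential $v$ and reference measure $\lambda$. For all $w\le u$ in $\cU$ and all $n\in\N_0$,
\begin{equation}\label{key}
G(u)\,G'(w)\ \ge\ q_n(u,w)\,G(w)\,G'(u).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, simultaneously for all $G,G',u,w$. If $c:=\int(u-w)\dd\lambda$ is infinite, there are infinitely many seeds, so $q_n(u,w)=0$ and \eqref{key} is trivial. Assume $c<\infty$ and let $\xi$ be as in Lemma~\ref{lgibbs}.

For $n=0$ we have $q_0(u,w)=e^{-c}$. Lemma~\ref{lgibbs} gives $e^{-c}G'(u)\le G'(w)$, because $W\le1$ and $\kappa\le1$. Together with $G(w)\le G(u)$ this yields \eqref{key}.

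Suppose that \eqref{key} holds for $n$. Applying it to the pair $(w,w\kappa_\xi)$, with $G$ and $G'$ interchanged, we get
\[
G'(w)\,G(w\kappa_\xi)\ge q_n(w,w\kappa_\xi)\,G'(w\kappa_\xi)\,G(w).
\]
Adding a point to $\mu$ decreases both $W(\mu)$ and $\kappa_\mu$. So $\mu\mapsto W(\mu)G'(w\kappa_\mu)$ is decreasing, and by \eqref{mono} so is $\mu\mapsto q_n(w,w\kappa_\mu)$. Both functions take values in $[0,1]$. Therefore
\begin{align*}
G(u)\,G'(w)
&=e^c\,\BE\big[W(\xi)\,G(w\kappa_\xi)\,G'(w)\big]
&&\text{(Lemma \ref{lgibbs})}\\
&\ge G(w)\,e^c\,\BE\big[W(\xi)\,G'(w\kappa_\xi)\,q_n(w,w\kappa_\xi)\big]
&&\text{(induction hypothesis)}\\
&\ge G(w)\,e^c\,\BE\big[W(\xi)\,G'(w\kappa_\xi)\big]\,\BE\big[q_n(w,w\kappa_\xi)\big]
&&\text{(Harris--FKG)}\\
&\ge G(w)\,G'(u)\,q_{n+1}(u,w)
&&\text{(Lemmas \ref{lgibbs} and \ref{lrcm})},
\end{align*}
which is \eqref{key} for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
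Existence was dealt with above. By the Mecke equation and \eqref{sub}, the expected number of vertices in infinite clusters of the RCM on $\Phi$ equals
\[
\int\BP(|C_x|=\infty)\dd\lambda(x)=0.
\]
So almost surely all clusters are finite.

Let $w=e^{-f}$, where $f\ge0$ is measurable and vanishes outside a bounded set. The $(1,w)$-model is the RCM on $\Phi$ with finitely many seeds. Hence $N(1,w)<\infty$ almost surely, that is, $q_n(1,w)\to1$ as $n\to\infty$. For any two Gibbs processes $\eta,\eta'$, Proposition~\ref{pkey} with $u=1$ now gives $G'(w)\ge G(w)$, and equality follows by symmetry. In other words,
\[
\BE\, e^{-\int f\dd\eta}=\BE\, e^{-\int f\dd\eta'}.
\]
By monotone convergence this extends to all measurable $f\ge0$. The Laplace functional determines the distribution of a point process \cite[Proposition 2.10]{LP}, so $\eta$ and $\eta'$ have the same distribution.
\end{proof}

\section{Comments}

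\begin{remark}
Without any subcriticality assumption, letting $n\to\infty$ in \eqref{key} with $u=1$ shows that
\[
|G(w)-G'(w)|\le\BP\big(N(1,w)=\infty\big),\qquad w\in\cU.
\]
Take $w=\I_{\BX\setminus B}$ for a bounded Borel set $B$. Then the probabilities that two Gibbs processes have no point in $B$ differ by at most the probability that $B$ contains a vertex of an infinite cluster of the RCM on $\Phi$.
\end{remark}

\begin{remark}
Lemma~\ref{lrcm} explores the clusters one generation at a time, but $q_n$ is defined through the number of vertices. The reason is that the number of generations is not monotone: an additional seed can shorten the exploration. Counting vertices gives the monotonicity \eqref{mono} that is needed for \eqref{FKG}.
\end{remark}

\appendix

\section{Existence of Gibbs processes}\label{sexist}

This appendix gives the usual compactness argument for the existence result quoted in Section~\ref{sproof}. It plays no part in the uniqueness proof.

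\begin{theorem}[{\cite[Theorem B.1]{Jansen}}]
If \eqref{int} holds, then $\mathcal G(v,\lambda)\ne\varnothing$.
\end{theorem}

\begin{proof}
Let $B_k$ be the ball of radius $k$ around a fixed point, let $\cN_k$ be the $\sigma$-field on $\bN$ generated by the restriction $\mu\mapsto\mu_{B_k}$, and let $\Pi$ be the distribution of $\Phi$. Define
\[
P_n(A):=\frac{\BE\big[\I_A(\Phi_{B_n})W(\Phi_{B_n})\big]}{\BE\big[W(\Phi_{B_n})\big]}.
\]
By the Mecke equation and $W(\mu+\delta_x)=W(\mu)\kappa_\mu(x)$, the measure $P_n$ satisfies \eqref{GNZ} with $\lambda_{B_n}$ in place of $\lambda$. In particular its intensity measure is at most $\lambda$.

For $n\ge k$ we have $W(\Phi_{B_n})\le W(\Phi_{B_n\setminus B_k})$, with equality if $\Phi(B_k)=0$. Independence thus gives $P_n\le e^{\lambda(B_k)}\Pi$ on $\cN_k$. By a diagonal argument, there is a subsequence along which the densities of the $P_n$ on $\cN_k$ converge weakly in $L^2(\cN_k,\Pi)$ for every $k$. The limits are consistent probability densities. Kolmogorov's extension theorem yields a probability measure $P$ on $\bN$ such that, along the subsequence,
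\begin{equation}\label{conv}
\int g\dd P_n\to\int g\dd P\qquad\text{for all $k$ and all }g\in L^2(\cN_k,\Pi).
\end{equation}
The intensity measure of $P$ is again at most $\lambda$.

Fix $j$, a Borel set $D\subset B_j$ and $A\in\cN_j$. For $n\ge j$,
\begin{equation}\label{GNZn}
\int\mu(D)\I_A(\mu)\dd P_n(\mu)=\int\!\!\int_D\I_A(\mu+\delta_x)\,\kappa_\mu(x)\dd\lambda(x)\dd P_n(\mu).
\end{equation}
By \eqref{conv} we can pass to the limit on the left side, and also on the right side once $\kappa_\mu$ is replaced by $\kappa_{\mu_{B_k}}$. Since
\[
0\le\kappa_{\mu_{B_k}}(x)-\kappa_\mu(x)\le\min\Big\{1,\int_{\BX\setminus B_k}\varphi(x,y)\dd\mu(y)\Big\},
\]
the error caused by this replacement, under $P$ or any $P_n$, is at most
\[
\int_D\min\Big\{1,\int_{\BX\setminus B_k}\varphi(x,y)\dd\lambda(y)\Big\}\dd\lambda(x).
\]
This tends to $0$ as $k\to\infty$, by \eqref{int} and dominated convergence. So \eqref{GNZn} holds with $P$ in place of $P_n$.

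The sets $D\times A$ form a $\pi$-system that generates the product $\sigma$-field on $\BX\times\bN$, and both sides of \eqref{GNZ} define measures that are finite on each $B_j\times\bN$. Hence $P$ satisfies \eqref{GNZ}.
\end{proof}

\end{document}
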